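# Safe Information Abstraction for Sequential Decision Processes and Extensive-Form Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Information abstraction is the standard way to bring a large card game within reach of regret minimization. Existing guarantees bound the error of a given abstraction, but do not say that a small and accurate one exists. We prove that one always does. Consider any game in which chance draws $d$ independent cards, each card may be shown to any players at any times, and the cards affect the game through an outcome with $q$ values. We construct an abstraction in which *every* equilibrium is an $\epsilon$-equilibrium of the original game. Its size is independent of the decks, the number of players, and the betting tree. For fixed $d$ and small fixed $\epsilon$, the optimal size is the $d$-th Ackermann function of $\Theta(\log q)$, even for two-player zero-sum games. When each player has at most $B$ betting sequences, buckets of $\mathrm{poly}(B,\log q,1/\epsilon)$ bits suffice for fixed $d$, and $\Omega(B)$ bits can be necessary. These buckets are obtained by playing the visible cards against random deals. Finally, we obtain a polynomial-time approximation scheme for Nash equilibrium in multiplayer general-sum poker with arbitrary decks and arbitrary public betting trees.

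## 1 Introduction

*Counterfactual regret minimization (CFR)* (Zinkevich et al. 2007) underlies the programs that defeated professionals at two-player and six-player poker (Brown and Sandholm 2018; 2019). Farina, Kroer, and Sandholm (2019) extended it to convex losses and convex decision sets through their *laminar regret decomposition*. These methods keep one learner per information set, so in a large game they are run on an *abstraction*, in which hands are merged into buckets. Their guarantees then concern the abstract game, while the strategies are played in the real one.

This last step is poorly understood. Lossless abstraction (Gilpin and Sandholm 2007) preserves equilibria but need not shrink the game. Lossy abstraction is pathological: refining the buckets can make the resulting strategy more exploitable (Waugh et al. 2009). Lanctot et al. (2012) and Kroer and Sandholm (2014; 2018) bound the error in terms of discrepancies between merged information sets. Their results leave open whether a small abstraction with small discrepancies exists. Practical bucketing methods are judged by experiment (Johanson et al. 2013; Ganzfried and Sandholm 2014; Li and Huang 2026; Kim and Sandholm 2026).

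In this paper we ask whether a small abstraction with a guarantee always exists, and how small it can be. We answer both questions for games whose large chance events are independent *cards*. To our knowledge these are the first unconditional bounds on the size of such abstractions. We show that:

- one abstraction, of size bounded in terms of $d$, $q$, and $\epsilon$ alone, works for all games played with the same cards (Theorem 2);
- when the betting tree is bounded, a random construction that never looks at the betting rules needs only polynomially many bits per bucket (Theorem 3);
- the Ackermann growth in the first result and the exponential number of buckets in the second are unavoidable (Theorem 4).

The guarantees cover convex regularizers and constrained decision points. They also give an approximation scheme for multiplayer Nash equilibrium (Theorem 5).

The main difficulty is a circularity. A player's buckets must be fine enough to respond to anything the opponents can do with theirs, so refining one player's buckets forces the others to refine again. We resolve it with ideas from the regularity method (Frieze and Kannan 1999; Rödl and Skokan 2004; Gowers 2007). Theorem 2 is a game-theoretic counterpart of hypergraph regularity, and its choice of scales follows Tao (2006). Regularizing by random samples is due to Ishigami (2006) and parallels the theory of exchangeable arrays (Austin 2008). Conditioning to remove mutual information is familiar from Raghavendra and Tan (2012). Our lower bound uses the iterated refinement idea of Gowers (1997). Its closest relatives are the bounds of Moshkovitz and Shapira (2019) for hypergraphs and of Garbe and Hladký (2024) for nearly equitable graph partitions. None of these works concerns games.

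Some restriction on information is needed. Simon and Tomkowicz (2018) give a three-player Bayesian game with no measurable $\epsilon$-equilibrium for small $\epsilon$. No finite abstraction of that game can have our guarantee.

## 2 Sequential Decision Making with Cards

A *deal* is a tuple $c=(c_1,\dots,c_d)$ of independent random variables, called *cards*. Each takes values in its own *deck*, a finite or standard Borel space. For $S\subseteq[d]$ we write $c_S=(c_i)_{i\in S}$. The *outcome* is a measurable function $w(c)$ with at most $q$ values. Throughout, $d,q\ge2$ and $0<\epsilon\le1$.

A *game* on these cards is given by a *betting tree*, which is a finite extensive form with perfect recall and any number of players. Its actions may be hidden. Its chance probabilities and its nonnegative terminal losses may depend on $w(c)$. We say that it has *public actions* if every information set of the betting tree is a single node.

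We describe one player's decisions as in Farina, Kroer, and Sandholm (2019). Her information sets in the betting tree form a tree of *decision points* $j$, with a dummy root. Decision point $j$ has actions $A_j$, and $\mathcal C_{j,a}$ is the set of decision points that may follow action $a$. It also has:

- a set $S_j\subseteq[d]$ of cards that she has seen, with $S_j\subseteq S_{j'}$ for $j'\in\mathcal C_{j,a}$, and $S_j=\emptyset$ at the root;
- a nonempty compact convex set $X_j\subseteq\Delta(A_j)$;
- a continuous convex regularizer $\phi_j:\Delta(A_j)\to[0,\infty)$.

A *strategy* consists of measurable maps $x_j(c_{S_j})\in X_j$. Let $\pi_j(x)$ be the product of the player's own action probabilities on the path to $j$. With the other players' strategies fixed, her loss on a given deal is

$$
L(x)=\sum_j\pi_j(x)\big(\langle g_j,x_j\rangle+\phi_j(x_j)\big).\tag{1}
$$

Here $g_{j,a}\ge0$ sums the terminal losses whose last own move is $(j,a)$, weighted by the probabilities of chance and of the other players. We normalize so that $L\le1$ on every deal, for all behavior in the full simplexes. The player's *number of sequences* is $\sum_j|A_j|$, not counting the root.

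A game is *plain* if $X_j=\Delta(A_j)$ and $\phi_j=0$ everywhere. A plain two-player game is *zero-sum* if the two losses add to 1.

As an illustration, Kuhn poker with any number of ranks has $d=2$. The outcome says who holds the higher card, and player $i$ always has $S_j=\{i\}$. In $N$-player hold'em, each private hand, the flop, the turn, and the river count as one card each, so $d=N+3$. The outcome is the ranking of the players at showdown, so $q\le N^N$.

Dealing without replacement is covered as follows. Suppose $k$ physical cards are drawn from a common deck. Draw them independently, add "collision" as an outcome, and let an initial chance move end the game on a collision. In a plain game this multiplies all differences between expected losses by the probability of no collision. That probability is at least $k!/k^k\ge e^{-k}$, whatever the size of the deck.

## 3 Abstraction in Sequential Decision Making

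An *abstraction* assigns to each $S\subseteq[d]$ a finite-valued measurable function $\beta_S$ of $c_S$, called the *bucket*. We require $\beta_S$ to be a function of $\beta_{S'}$ whenever $S\subseteq S'$, which preserves perfect recall. The *size* of the abstraction is the number of values of $\beta_{[d]}$. Note that public cards are bucketed too.

A strategy is *abstract* if each $x_j$ is a function of $\beta_{S_j}$. Restricting everyone to abstract strategies gives the finite *abstract game*.

An abstraction is **$\epsilon$-safe** for a game if, for every player and every finite mixture of abstract profiles of the other players,

$$
\min_{\bar x\text{ abstract}}\mathbb E\,L(\bar x)\;\le\;\inf_x\mathbb E\,L(x)+\epsilon .
$$

In that case every $\delta$-equilibrium of the abstract game is a $(\delta+\epsilon)$-equilibrium of the real game, in which deviations may use the actual cards.

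We will measure an abstraction through $Z=(\beta_{[d]},w(c))$, which is all that abstract play depends on. Define

$$
\tau_S=\mathbb E\;\mathrm{TV}\big(\mathrm{law}(Z\mid c_S),\,\mathrm{law}(Z\mid\beta_S)\big),
$$

$$
\eta_S=\sup_{0\le f\le1}\mathbb E\,\big|\mathbb E[f(Z)\mid c_S]-\mathbb E[f(Z)\mid\beta_S]\big| .
$$

Both quantities express how much more the cards say about $Z$ than their bucket does.

## 4 Laminar Decomposition of the Abstraction Error

We now show that these two quantities control safety.

**Theorem 1.** *Every abstraction is $2\sum_S\tau_S$-safe for all games. It is also $(B\max_S\eta_S)$-safe for all games with at most $B$ sequences per player.*

*Proof.* Against a mixture of abstract profiles, each $g_j$ in (1) is a function of $Z$. We build an abstract strategy $\bar x$ from the leaves upward:

$$
Q_{j,a}=g_{j,a}+\sum_{j'\in\mathcal C_{j,a}}V_{j'},\qquad
V_j=\langle Q_j,\bar x_j\rangle+\phi_j(\bar x_j),
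$$

$$
\bar x_j\in\arg\min_{y\in X_j}\big\{\langle\mathbb E[Q_j\mid\beta_{S_j}],y\rangle+\phi_j(y)\big\}.\tag{2}
$$

Each $Q_{j,a}$ is a function of $Z$. It lies in $[0,1]$, because it is at most the loss of playing deterministically to $(j,a)$ and following $\bar x$ afterwards.

Fix any strategy $x$. Let $V_j^x$ be its loss in the subtree at $j$, and put

$$
\rho_j=\langle Q_j,\bar x_j-x_j\rangle+\phi_j(\bar x_j)-\phi_j(x_j).
$$

Then $V_j-V_j^x=\rho_j+\sum_a x_{j,a}\sum_{j'\in\mathcal C_{j,a}}(V_{j'}-V^x_{j'})$. Unrolling this recurrence gives the laminar decomposition for a fixed comparator:

$$
L(\bar x)-L(x)=\sum_j\pi_j(x)\rho_j .\tag{3}
$$

The quantities $\pi_j(x)$, $x_j$, and $\bar x_j$ depend only on $c_{S_j}$. So the expectation of the $j$-th term is unchanged if we replace $Q_j$ by $\mathbb E[Q_j\mid c_{S_j}]$. Replacing this in turn by $\mathbb E[Q_j\mid\beta_{S_j}]$ changes the expectation by at most $|A_j|\eta_{S_j}$, and makes the term nonpositive by (2). Summing over $j$ proves the second claim.

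For the first claim, group the terms of (3) as

$$
\Psi_S(c_S,Z)=\sum_{j:\,S_j=S}\pi_j(x)\rho_j .
$$

Let $x'$ follow $x$ where $S_j\subsetneq S$ and follow $\bar x$ elsewhere. Define $x''$ in the same way with $S_j\subseteq S$. Both sets of decision points are closed under taking ancestors, so (3) gives $\Psi_S=L(x')-L(x'')$. This is an algebraic identity, valid for any value of $c_S$ paired with any value of $Z$. Hence $|\Psi_S|\le1$ on all such pairs.

Draw $\tilde Z$ from $\mathrm{law}(Z\mid\beta_S)$, independently of $c_S$ given $\beta_S$. By (2), $\mathbb E\Psi_S(c_S,\tilde Z)\le0$. The laws of $(c_S,Z)$ and $(c_S,\tilde Z)$ are at total variation distance $\tau_S$, so $\mathbb E\Psi_S(c_S,Z)\le2\tau_S$. Summing over $S$ completes the proof. ∎

Safety may look much stronger than what a game solver needs. For an abstraction that must serve all games, it is not.

**Observation 1.** *Suppose that in every two-player zero-sum game with public actions, every equilibrium of the abstract game is an $\epsilon$-equilibrium of the real game. Then the abstraction is $2^{d+2}\epsilon$-safe for all games.*

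*Proof.* Fix $S$. Player 1 sees $c_S$. She either passes, or names a bucket $b$ of positive probability and a set $E$ of values of $Z$. Player 2 then sees all cards and either cancels or names a value $b'$ of $\beta_{[d]}$. Player 1 gains $G=0$ after a pass or a cancellation, and otherwise

$$
G=\mathbf 1[(b',w(c))\in E]-\Pr[Z\in E\mid\beta_S=b].
$$

Her loss is $(1-G)/2$.

Let Player 2 cancel if $b\ne\beta_S$ and name the true $\beta_{[d]}$ otherwise. Every abstract strategy of Player 1 then gains zero in expectation, so this strategy and passing form an abstract equilibrium. In the real game, Player 1 can name her true bucket and the set on which $\mathrm{law}(Z\mid c_S)$ exceeds $\mathrm{law}(Z\mid\beta_S)$. This gains $\tau_S$. Thus $\tau_S\le2\epsilon$, and Theorem 1 applies. ∎

## 5 Fingerprint Abstractions

We bucket a set of cards by how it fares when the missing cards are filled in from a fixed sample. Let $R=(r^1,r^2,\dots)$ be independent *reference deals*, distributed as $c$ and independent of it.

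For nonempty $T\subseteq[d]$, the *fingerprint* $F_T^n(c_T)$ is a table with $n^{d-|T|}$ entries. It lists the outcomes of all deals obtained by keeping $c_T$ and filling each position $i\notin T$ with one of $r_i^1,\dots,r_i^n$. Given sample sizes $\mathbf n=(n_1\ge\dots\ge n_d\ge1)$, set

$$
G_T=F_T^{n_{|T|}}(c_T),\qquad\beta_S=(G_T)_{\emptyset\ne T\subseteq S}.
$$

For each value of $R$ this is an abstraction. Since $G_{[d]}=w(c)$, we may identify $Z$ with $\beta_{[d]}$. It has at most $(n_1+1)^d$ entries.

Write $\mathsf H$ and $\mathsf I$ for entropy and mutual information, in nats. Define

$$
h_T(\mathbf n)=\mathsf H\big(G_T\,\big|\,R,\,(G_{T'})_{\emptyset\ne T'\subsetneq T}\big),\qquad
h_k=\sum_{|T|=k}h_T .
$$

The function $h_k$ depends only on $n_1,\dots,n_k$, is nonincreasing in $n_1,\dots,n_{k-1}$, and satisfies

$$
0\le h_k(\mathbf n)\le2^d\,n_k^{d-k}\ln q.\tag{4}
$$

Let $\mathbf 1_{<k}$ be the indicator vector of the first $k-1$ coordinates, and put

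$$
D_k(\mathbf n,s)=h_k(\mathbf n)-h_k(\mathbf n+s\mathbf 1_{<k}).
$$

The next lemma breaks the circularity. Its point is that the cards a player cannot see behave like a few more reference cards.

**Lemma 1.** *Fix $S$ and $m\ge1$. Let $c^1,\dots,c^m$ be obtained from $c$ by independently redrawing the cards outside $S$. Let $Y=(\beta_{[d]}(c^1),\dots,\beta_{[d]}(c^m))$. Then*

$$
\mathsf I(Z;Y\mid\beta_S,R)\le\sum_{k=2}^dD_k(\mathbf n,m+1).
$$

*Proof.* List the sets $T\not\subseteq S$ in order of nondecreasing size. Let $P_T$ consist of $\beta_S$ and all $G_W$ with $W$ listed before $T$. By the chain rule, the left-hand side equals

$$
\sum_{T\not\subseteq S}\big[\mathsf H(G_T\mid P_T,R)-\mathsf H(G_T\mid P_T,Y,R)\big].
$$

Fix $T$ and let $k=|T|$. The first entropy is at most $h_T(\mathbf n)$, since $P_T$ includes $G_{T'}$ for every nonempty $T'\subsetneq T$.

For the second entropy, form $m+1$ extra deals. The deal $e^0$ agrees with $c$ outside $T$. For $l\ge1$, the deal $e^l$ agrees with $c^l$ outside $S$. Their remaining cards are drawn afresh. These deals are distributed as $c$ and are independent of each other, of $c_T$, and of $R$. Insert them into $R$ just after position $n_k$, and call the result $R'$. Then $(c_T,R')$ has the same law as $(c_T,R)$, and $G_T$ is the same table under either sequence.

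Every entry of $(P_T,Y)$ is an entry of some table $G_W$, evaluated on $c$ or on some $c^l$. Let $T'$ be the set of positions $i\in T$ at which this entry uses the card $c_i$. There are two cases.

- For an entry of $P_T$ we have $T'=W\cap T$. Here $W\subseteq S$ or $W$ precedes $T$, so $T\not\subseteq W$.
- For an entry of $Y$ we have $T'=W\cap S\cap T$, and $T\not\subseteq S$.

In both cases $T'\subsetneq T$ and $T'\subseteq W$. Every other position holds a card from an extra deal, or from one of the first $n_{|W|}$ reference deals. If $T'$ is empty, the entry is a function of $R'$. Otherwise $n_{|W|}\le n_{|T'|}$, so it is an entry of the fingerprint $F_{T'}^{\,n_{|T'|}+m+1}(c_{T'})$ computed from $R'$.

Conditioning on these fingerprints and on $R'$ therefore determines $(P_T,Y,R)$. It follows that

$$
\mathsf H(G_T\mid P_T,Y,R)\ge h_T\big(\mathbf n+(m+1)\mathbf 1_{<k}\big).
$$

Now sum over $T$. The terms with $k=1$ vanish, and the omitted terms of each $D_k$ are nonnegative. ∎

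It remains to choose the sample sizes. Define the Ackermann hierarchy by $\mathrm{Ack}_1(n)=2^n$ and $\mathrm{Ack}_k(n)=\mathrm{Ack}_{k-1}^{\circ n}(1)$, where $\circ n$ denotes $n$-fold iteration. Thus $\mathrm{Ack}_2$ is the tower function.

**Theorem 2.** *Let $\lambda=\lceil2d\,8^d\epsilon^{-2}\ln q\rceil$. For any decks and any outcome function, some fingerprint abstraction of size at most $\mathrm{Ack}_d(3\lambda)$ satisfies $2\sum_S\tau_S\le\epsilon$. It is therefore $\epsilon$-safe for all games on these cards.*

The proof is in the appendix. When the betting tree is bounded, one redrawn deal is enough and the fingerprints become short.

**Theorem 3.** *Let $\lambda=\lceil5d\,4^d(B/\epsilon)^4\ln q\rceil$. There is a distribution over sample sizes, depending only on $d$ and $\lambda$, with the following property for any decks and any outcome function. Every bucket consists of at most $(4\lambda)^{d!}$ outcomes. With probability at least $0.9$, the abstraction is $\epsilon$-safe simultaneously for all games with at most $B$ sequences per player.*

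*Proof.* Put $\delta=2^d\ln q/\lambda$ and $n_d=\bar n_d=1$. For $k=d,\dots,2$, let

$$
L_k=\lambda\bar n_k^{\,d-k},\qquad\bar n_{k-1}=\bar n_k+2L_k,\qquad n_{k-1}=n_k+2t_k,
$$

where the $t_k$ are independent and uniform on $\{0,\dots,L_k-1\}$. Then $n_k\le\bar n_k$ and $\bar n_{k-1}\le3\lambda\bar n_k^{\,d-k}$. By induction, $\bar n_{d-j}\le(3\lambda)^{j!}$. Hence $(n_1+1)^d\le(4\lambda)^{d!}$.

Raising $t_k$ by one adds $2\cdot\mathbf 1_{<k}$ to $\mathbf n$. With the other $t_l$ fixed, the sum of $D_k(\mathbf n,2)$ over $t_k$ therefore telescopes. By (4) it is at most $\delta L_k$, so $\mathbb E\,D_k(\mathbf n,2)\le\delta$.

Apply Lemma 1 with $m=1$. For fixed $(\mathbf n,R)$, write $I_S=\mathsf I(Z;Y\mid\beta_S)$. Then

$$
\mathbb E\sum_SI_S\le2^dd\delta\le(\epsilon/B)^4/5 .
$$

By Markov's inequality, with probability at least $0.9$ every $I_S$ is at most $2(\epsilon/B)^4$. Fix such a pair $(\mathbf n,R)$.

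Given $c_S$, the variables $Z$ and $Y$ are independent and identically distributed. For $0\le f\le1$, Pinsker's inequality gives

$$
\mathbb E\big(\mathbb E[f(Z)\mid c_S]-\mathbb E[f(Z)\mid\beta_S]\big)^2
=\mathbb E\,\mathrm{Cov}\big(f(Z),f(Y)\mid\beta_S\big)\le\sqrt{I_S/2}.
$$

Thus $\eta_S\le\epsilon/B$ for all $S$, and Theorem 1 applies. ∎

## 6 Limits of Abstraction

The growth rates in Theorems 2 and 3 are not artifacts of fingerprints. The following bounds hold for every abstraction. We prove them in the appendix.

**Theorem 4.**

1. *For all $d\ge2$ and $m\ge7$, there are finite decks and an outcome function with $q=2^m$ such that every abstraction that is $48^{-d}$-safe for all two-player zero-sum games with public actions has size at least $\mathrm{Ack}_d(m-7)$.*
2. *For infinitely many $B$, there are two finite decks and an outcome function with $q\le B$ such that every abstraction that is $48^{-2}$-safe for all such games with at most $B$ sequences per player has size at least $2^{B/30-2}$.*

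**Corollary 1.** *Fix $d$ and $\epsilon\le96^{-d}/4$. The worst-case size needed to make every abstract equilibrium of every game an $\epsilon$-equilibrium is $\mathrm{Ack}_d(\Theta(\log q))$. The same holds if only two-player zero-sum games are considered.*

This follows from Theorem 2, Observation 1, and Theorem 4.

## 7 Application Domains

### Regret minimization, regularization, and perturbation

The empirical distribution of the opponents' past play is a finite mixture. So the definition of safety immediately gives the following.

**Corollary 2.** *If all players use abstract strategies of an $\epsilon$-safe abstraction for $T$ rounds, each player's regret in the real game exceeds her regret in the abstract game by at most $\epsilon T$.*

Any regret bound for CFR or laminar regret minimization in the abstract game thus carries over to the real game. The number of local learners does not depend on the decks. The sets $X_j$ and the regularizers $\phi_j$ are arbitrary, so this includes perturbed and regularized games.

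### Nash equilibrium in multiplayer poker

With more than two players, regret minimization need not approach a Nash equilibrium. If actions can be hidden, an approximation scheme is not expected even for two players and no cards. It would contradict the exponential time hypothesis for PPAD (Rubinstein 2016). In poker, however, the betting is public.

**Theorem 5.** *Fix the number of players, $d$, $q$, and $\epsilon$. The input consists of finite decks, the table of $w$, and a plain game with public actions, all given explicitly with rational data. Then an $\epsilon$-Nash equilibrium can be computed in deterministic polynomial time.*

Both the decks and the betting tree are part of the input, and the game may be general-sum. The proof, in the appendix, uses Theorem 2 to reduce to a constant number of buckets. It then runs a dynamic program in the style of Kearns, Littman, and Singh (2001).

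### Arbitrary payoffs and continuous decks

Theorem 3 does not really need a finite outcome. Consider a plain game with $N$ players, $s$ nodes, and fixed chance probabilities, whose losses in $[0,1]$ are arbitrary measurable functions of the deal. Round the losses down to multiples of $\epsilon$, and take their table as the outcome. Then $\ln q\le Ns\ln(1+1/\epsilon)$, and the rounding adds at most $\epsilon$ to the gain from any deviation. The abstract game is finite and so has an equilibrium.

**Corollary 3.** *For every $\epsilon>0$, every such game has an $\epsilon$-equilibrium in measurable strategies that take finitely many values.*

The players' sets of cards may overlap in any pattern. In particular, their information need not be absolutely continuous as in Milgrom and Weber (1985), or nested as in Jacobovic, Levy, and Solan (2024).

## 8 Conclusions and Future Research

We showed that every game with a bounded number of independent cards and outcomes has a safe abstraction of bounded size. Its size need not depend on the decks, the players, or the betting, and we located the optimal size in the Ackermann hierarchy. For bounded betting trees, fingerprints of polynomial length suffice. These results transfer regret bounds to the real game and give an approximation scheme for multiplayer poker.

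Our bounds are asymptotic, and they are far too large to certify any abstraction now used for a 52-card deck. Theorem 4 shows that guarantees of this generality must be large. It would be interesting to find the best exponents in Theorem 3, and to identify structure in the outcome function that allows polynomially many buckets. We have not tested short fingerprints experimentally.

## Supplementary Material: Omitted Proofs

### Proof of Theorem 2

Put $\delta=2^d\ln q/\lambda$. Then $1/\lambda\le\delta\le\epsilon^2/(2d\,4^d)$. Define the increasing functions

$$
\Phi_1(n)=n+1+\lambda q^{(n+1)^d},\qquad
\Phi_k(n)=\Phi_{k-1}^{\circ\,\lambda n^{d-k}}(n)\quad(2\le k\le d).
$$

**Choosing the sample sizes.** Set $n_d=\lambda$. Given $n_k$ with $k\ge2$, let $b_0=n_k$ and $b_{i+1}=\Phi_{k-1}(b_i)$. Let $\psi_k(b)$ be the value of $h_k$ when $n_1=\dots=n_{k-1}=b$.

By (4), $\psi_k$ is nonincreasing with values in $[0,\delta\lambda n_k^{d-k}]$. Hence some $i<\lambda n_k^{d-k}$ satisfies $\psi_k(b_i)-\psi_k(b_{i+1})\le\delta$. Set $n_{k-1}=b_i$. Then $\Phi_{k-1}(n_{k-1})=b_{i+1}\le\Phi_k(n_k)$.

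Once all sizes are chosen, put $M=q^{(n_1+1)^d}$ and $m=\lambda M$. The size of the abstraction is at most $M$, and

$$
n_1+m+1=\Phi_1(n_1)\le\Phi_2(n_2)\le\dots\le\Phi_d(\lambda).\tag{5}
$$

For $j<k$ we therefore have $n_j\ge n_{k-1}$ and $n_j+m+1\le\Phi_{k-1}(n_{k-1})$. By monotonicity of $h_k$,

$$
D_k(\mathbf n,m+1)\le\psi_k(n_{k-1})-\psi_k\big(\Phi_{k-1}(n_{k-1})\big)\le\delta .
$$

Lemma 1 now gives $\mathsf I(Z;Y\mid\beta_S,R)\le(d-1)\delta$ for every $S$.

**From redrawn deals to the cards.** Fix $R$ for the moment. We have

$$
\mathsf I(Z;c_S\mid\beta_S)=\mathsf I(Z;Y\mid\beta_S)+\big[\mathsf H(Z\mid Y,\beta_S)-\mathsf H(Z\mid c_S)\big].
$$

Let $p$ be the law of $Z$ given $c_S$. Given $c_S$, the entries of $Y$ are $m$ independent samples from $p$, independent of $Z$. Let $N_z$ count the occurrences of $z$ among them, and let $\hat p(z)=(N_z+1)/(m+M)$.

Entropy is at most cross-entropy, so the bracket is at most $\mathbb E\ln\big(p(Z)/\hat p(Z)\big)$. The binomial distribution satisfies

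$$
\mathbb E\Big[\frac1{N_z+1}\,\Big|\,c_S\Big]\le\frac1{(m+1)\,p(z)} .
$$

By Jensen's inequality, the bracket is therefore at most

$$
\ln\mathbb E\sum_z\frac{p(z)^2}{\hat p(z)}\le\ln\frac{m+M}{m+1}\le\frac Mm\le\delta .
$$

Averaging over $R$ gives $\mathsf I(Z;c_S\mid\beta_S,R)\le d\delta$. By the inequalities of Pinsker and Jensen, $\mathbb E_R\,\tau_S\le\sqrt{d\delta/2}\le\epsilon/2^{d+1}$. Some value of $R$ thus has $2\sum_S\tau_S\le\epsilon$.

**The size.** Note that $\lambda\ge\max\{8^d,\log_2q\}$. For $n\ge\lambda$ this gives $(n+1)^{d+2}\le2^n$, and so

$$
\Phi_1(n)\le2^{(n+1)^{d+2}}\le\mathrm{Ack}_1^{\circ2}(n).
$$

Suppose that $\Phi_{k-1}(n)\le\mathrm{Ack}_{k-1}^{\circ2}(n)$ for all $n\ge\lambda$. Since $\mathrm{Ack}_{k-1}^{\circ s}(n)\le\mathrm{Ack}_k(s+n)$, we obtain

$$
\Phi_k(n)\le\mathrm{Ack}_k\big(2\lambda n^{d-k}+n\big)\le\mathrm{Ack}_k(2^n)\le\mathrm{Ack}_k^{\circ2}(n).
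$$

At $k=d$ and $n=\lambda$, the first inequality reads $\Phi_d(\lambda)\le\mathrm{Ack}_d(3\lambda)$. By (5), both $M$ and $n_1$ are at most this number. ∎

### Proof of Theorem 4

Let $\epsilon=48^{-d}$, and fix an abstraction that is $\epsilon$-safe for the games below. A function $V$ of $c_S$ is *known at $S$ with error $\gamma$* if some function of $\beta_S$ equals $V$ with probability at least $1-\gamma$.

The outcome $w(c)$ is known at $[d]$ with error $\epsilon$. To see this, apply safety to the game in which a player sees all cards and loses 1 unless she names the outcome.

Each card will be a tuple of independent, uniformly random bit strings, called *registers*. Put

$$
\mu(a)=\max\{a+1,\lfloor2^a/6\rfloor\}.
$$

There is a binary code $\mathrm{Enc}$ with $\mu(a)$ message bits, $2^a$ positions, and relative distance at least $1/4$. Affine functions on $\mathbb F_2^a$ give $a+1$ message bits, and the Gilbert–Varshamov bound gives $\lfloor2^a/6\rfloor$.

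**Claim.** *Let $P$ be an $a$-bit register of a card $i\notin S$, known at $\{i\}$ with error $1/48$. Let $V\in\{0,1\}^{\mu(a)}$ be a function of $c_S$. If the bit $b=\mathrm{Enc}(V)_P$ is known at $[d]$ with error $\gamma$, then $V$ is known at $S$ with error $16(\epsilon+2\gamma)$.*

*Proof.* An asker, who sees all cards, names a position. A guesser, who sees $c_S$, names a bit. The asker then names a bit, and the guesser loses 1 if the two bits differ. Let the asker name the predictions $\hat P$ and $\hat b$. This is an abstract strategy.

A pure abstract best response of the guesser is a word $y(\beta_S)$ with one bit per position. Let $\hat V$ be the message of a nearest codeword. If $\hat V\ne V$, then $y$ differs from $\mathrm{Enc}(V)$ in at least $1/8$ of the positions. Consider the real strategy that answers according to $\mathrm{Enc}(V)$ when $\hat V\ne V$, and according to $y$ otherwise.

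First score both strategies against $b$ instead of $\hat b$. The pair $(P,\hat P)$ is independent of $c_S$, and $P$ is uniform. Conditional on any $c_S$ with $\hat V\ne V$, the abstract strategy loses with probability at least $1/8-1/48$. The real strategy loses with probability at most $1/48$. The difference exceeds $1/16$.

Scoring against $\hat b$ changes each expected loss by at most $\gamma$. Safety therefore gives $\Pr[\hat V\ne V]/16-2\gamma\le\epsilon$. ∎

**The construction.** Define $f_1(m)=m$ and $f_k(m)=(f_{k-1}\circ\mu)^{\circ m}(0)$. For a set $S$ of $k$ cards and any $m\ge1$, we build a *gadget* from fresh registers on those cards. It consists of a function $V\in\{0,1\}^m$ of $c_S$ and a register $P$ of $f_k(m)$ bits, and it has the following property:

> If $V$ is known at $S$ with error $48^{-k}$, then $P$ is known at its card with error $1/48$.

For $k=1$, take $V=P$ to be a fresh $m$-bit register.

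For $k\ge2$, begin with an empty register $P_0$ on any card of $S$. For $t=1,\dots,m$, suppose that $P_{t-1}$ has $a_{t-1}$ bits and lies on card $i$. Build a gadget $(V_t,P_t)$ on $S\setminus\{i\}$ with parameter $\mu(a_{t-1})$. Define bit $t$ of $V$ to be $\mathrm{Enc}(V_t)_{P_{t-1}}$. Finally let $P=P_m$, which has $f_k(m)$ bits.

To verify the property, suppose that $V$ is known with error $48^{-k}$. The empty register $P_0$ is known exactly. If $P_{t-1}$ is known with error $1/48$, the Claim shows that $V_t$ is known at $S\setminus\{i\}$ with error

$$
16(\epsilon+2\cdot48^{-k})\le48^{-(k-1)} .
$$

By induction on $k$, the register $P_t$ is then known with error $1/48$. Induction on $t$ completes the verification.

Now take the gadget on $[d]$ and let $w=V$. A uniform register of $f_d(m)$ bits is known with error $1/48$. Hence the abstraction has size at least

$$
\tfrac{47}{48}\,2^{f_d(m)}\ge f_d(m).
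$$

**Part 1.** The functions $g_k=f_k\circ\mu$ are nondecreasing and satisfy $g_k\ge\mu$ and $g_k\ge f_k$. For $k\ge2$, it follows that $f_k(7)\ge\mu^{\circ7}(0)=10$. Also $g_1(n+7)\ge2^n+7$ for all $n\ge0$.

Suppose that $g_{k-1}(n+7)\ge\mathrm{Ack}_{k-1}(n)+7$ for all $n\ge0$. Then

$$
g_k(n+7)\ge f_k(n+7)\ge g_{k-1}^{\circ n}(8)\ge\mathrm{Ack}_k(n)+7 .
$$

By induction, $f_d(m)\ge\mathrm{Ack}_d(m-7)$.

**Part 2.** Take $d=2$, $a=\mu^{\circ(m-1)}(0)$, and $B=5\cdot2^a$. Since $a\ge m-1$, we have $q=2^m\le B$. Every game used above has at most $B$ sequences per player. The last register has $\mu(a)\ge B/30-1$ bits, so the size is at least $2^{B/30-2}$. ∎

### Proof of Theorem 5

**Finding the abstraction.** Theorem 2, applied with $\epsilon/2$, needs only a constant number of reference deals. Enumerate all choices of sample sizes and reference deals within that bound, and compute each $\tau_S$ exactly. In polynomial time this finds an $\epsilon/2$-safe abstraction of constant size $M$. It remains to find an $\epsilon/2$-equilibrium of the abstract game.

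**Local description.** Let there be $N$ players and $s$ nodes. Let $\Gamma$ be the support of $Z$, so $|\Gamma|\le M$. An abstract strategy of player $i$ is described by *reach functions* $r_i(h):\Gamma\to[0,1]$, one for each node $h$, subject to three conditions:

- $r_i(\text{root})=1$;
- if $i$ moves at $h$, each $r_i(ha)$ is a function of $\beta_{S_h}$, and $\sum_ar_i(ha)=r_i(h)$;
- otherwise $r_i(ha)=r_i(h)$.

At a leaf $z$ with chance probability $p_z(w)$ and loss $u_i(z,w)$, define

$$
v_i(z)=p_z(w)\,u_i(z,w)\prod_{k\ne i}r_k(z),\qquad e_i(z)=\mathbb E[r_i(z)v_i(z)].
$$

At an internal node, define $e_i(h)=\sum_ae_i(ha)$ and

$$
v_i(h)=\begin{cases}\min_a\mathbb E[v_i(ha)\mid\beta_{S_h}]&\text{if $i$ moves at $h$,}\\[2pt]\sum_av_i(ha)&\text{otherwise.}\end{cases}
$$

All these values lie in $[0,s]$. By backward induction, player $i$'s gain from her best abstract deviation is $e_i(\text{root})-\mathbb E\,v_i(\text{root})$.

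**Discretization.** Let $1/\rho=\lceil12NsM/\epsilon\rceil$. The abstract game has an equilibrium. By Carathéodory's theorem, each player's reach functions in that equilibrium are a mixture of those of at most $sM+1$ pure strategies. Round the mixture weights to multiples of $\rho$ that sum to one. This moves each mixture by at most $(sM+1)\rho$ in total variation. We obtain a profile whose reach values are multiples of $\rho$, and in which no player can gain more than $2N(sM+1)\rho$.

In the recursion above, round the leaf values and every conditional expectation down to multiples of $\rho$. Each node adds an error of at most $\rho$. So $e_i(\text{root})$ and $\mathbb E\,v_i(\text{root})$ are each underestimated by an amount between $0$ and $s\rho$, and the computed gain is within $s\rho$ of the true gain.

**The dynamic program.** For each node $h$, compute all rounded tuples $(r_i(h),v_i(h),e_i(h))_{i\le N}$ that can arise from reach values on the grid in the subtree of $h$. There are at most $(s/\rho+1)^{N(2M+1)}$ such tuples, which is polynomial in $s$.

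A node's tuple depends on its children only through sums, minima, and equality constraints. The children can therefore be merged one at a time, keeping a partial tuple of the same dimension. Each merge takes polynomial time.

At the root, choose a tuple with all $r_i=1$ that minimizes the largest computed gain, and trace back the corresponding profile. In that profile no player can gain more than

$$
2N(sM+1)\rho+2s\rho\le6NsM\rho\le\epsilon/2
$$

by an abstract deviation. By safety, it is an $\epsilon$-Nash equilibrium of the real game. ∎
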